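# DAC: A Decentralized Accelerated Centroid Algorithm that Trains Linear Models in $\kappa^{1/3}$ Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The nodes of a network of diameter $D$ hold the samples of a training set and cooperate to minimize the regularized empirical risk. For general objectives with condition number $\kappa$, the optimal number of communication rounds is of order $D\sqrt\kappa\log(1/\varepsilon)$. This paper shows that models with linear predictors, the main application of decentralized finite-sum methods, are polynomially easier. The decentralized accelerated centroid (DAC) algorithm trains them in $O(D\kappa^{1/3}\log(1/\varepsilon))$ rounds with one vector per message. The guarantee holds for every smooth convex loss, every dimension and every placement of the data. Without strong convexity, DAC takes $O(D(LR^2/\varepsilon)^{1/3})$ rounds. Lower bounds for randomized first order methods show that, on every graph, the second bound is optimal up to a constant and the first up to a factor $\log^{1/3}(1/\varepsilon)$. On large training sets, a variance reduced version makes only a constant number of passes over the data each time it halves the error. These results follow from a black-box theorem: when a convex function has $k$ unknown directions of large curvature, the cost of a cutting plane method in those directions and the cost of acceleration in the others add rather than multiply.

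## 1 Introduction

Let a connected network have $N\ge2$ nodes and diameter $D$. Node $n$ stores $q_n$ instantaneous functions $f_{n,i}:\mathbb R^p\to\mathbb R$, and $Q=\sum_nq_n$ is their total number. By exchanging messages with their neighbors, the nodes want to minimize

$$F(\mathbf x):=\frac1N\sum_{n=1}^Nf_n(\mathbf x),\qquad f_n(\mathbf x):=\frac1{q_n}\sum_{i=1}^{q_n}f_{n,i}(\mathbf x).\tag{1}$$

In logistic regression, least squares, smoothed support vector machines and similar problems, each instantaneous function is the loss of a linear predictor on one sample,

$$f_{n,i}(\mathbf x)=\phi_{n,i}(\mathbf a_{n,i}^T\mathbf x)+\frac\mu2\|\mathbf x\|^2 .\tag{2}$$

Here $\phi_{n,i}$ is convex, and the features $\mathbf a_{n,i}$ are scaled so that $\phi_{n,i}'$ is 1-Lipschitz. Let $L$ bound the average of $\|\mathbf a_{n,i}\|^2$ and set $\kappa:=L/\mu$. When all features have norm $\sqrt L$, the instantaneous gradients are $(L+\mu)$-Lipschitz, so $\kappa$ is the usual condition number of the finite-sum literature. We ask how many communication rounds it takes to solve (1)–(2).

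For general smooth and strongly convex functions this question has a well known answer. EXTRA (Shi et al., 2015) converges linearly, and DSA (Mokhtari and Ribeiro, 2016) does so while evaluating one instantaneous gradient per node and iteration. Arjevani and Shamir (2015) and Scaman et al. (2017) proved lower bounds of order $D\sqrt\kappa\log(1/\varepsilon)$. The factor $\sqrt\kappa$ is attained with full gradients (Scaman et al., 2017; Kovalev et al., 2020) and with variance reduced gradients (Hendrikx et al., 2021; Li et al., 2022). Recent work refines the dependence on the network and on noise, and keeps this factor (Yarmoshik and Klimenko, 2026; Sun and Yuan, 2026; Dvinskikh et al., 2026). For linear models these guarantees can be stated with the largest eigenvalue of the feature second moment matrix in place of $L$. That brings no gain in order when one direction carries a constant share of the energy of the features, as is typical of uncentered data. Fewer rounds are possible when the nodes hold statistically similar data (Shamir et al., 2014; Zhang and Xiao, 2015), which we do not assume.

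The rest of the spectrum is known to help for *quadratic* objectives. Conjugate gradients pay only a logarithmic price for each outlying eigenvalue (Axelsson and Lindskog, 1986), and so converge in a number of steps of the order of the cube root of a trace (Spielman and Woo, 2009). This is the closest precedent for our rate. Beyond quadratics, the improvements over acceleration in Liu et al. (2023) and Jiang and Mokhtari (2023) require a Lipschitz Hessian and depend on its constant. Karmarkar et al. (2025) exploit Frobenius norm bounds to solve matrix games with fewer matrix-vector products, but their solver manipulates vectors with one entry per sample, which no single node holds here. Smoothness matrices have also been used to shorten messages (Safaryan et al., 2021; Yue et al., 2023). Finally, cutting planes have been combined with acceleration. Bubeck and Lee (2016) propose such a combination and study it mainly empirically. Gladin et al. (2021) nest the two methods, and the iteration counts multiply.

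This paper introduces the decentralized accelerated centroid (DAC) algorithm. Suppose that $F$ is $\mu$-strongly convex and that its curvature is bounded by an *unknown* matrix with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. We show that DAC halves its error bound with

$$O\Big(\inf_{\ell>0}\Big\{1+\sum_i\ln_+\frac{\lambda_i}{\ell}+\sqrt{\ell/\mu}\Big\}\Big)\tag{3}$$

evaluations of $F$ and $\nabla F$, each of which takes $2D$ rounds. No regularity of the Hessian is needed. The choice $\ell=\lambda_1$ gives the accelerated rate, so (3) is never worse. For linear models, (3) is $O(\kappa^{1/3})$. To our knowledge this is the first method with vector-sized messages that lowers the exponent $1/2$ for arbitrary smooth losses and arbitrarily placed data. We also prove that the exponent $1/3$ is optimal for first order methods.

We first define DAC (Section 2), explain why neither the known lower bounds nor preconditioning settle the question (Section 2.1), and give a stochastic version (Section 2.2). The analysis (Section 3) bounds the cost of halving the error (Theorem 5). It then derives the round complexity (Theorem 6) and the number of instantaneous gradients used by the stochastic version (Theorem 7). Consequences for decaying spectra and nonsmooth losses follow (Section 3.3). Lower bounds that hold on every graph come next (Section 4, Theorem 10), and we end with the questions that remain open (Section 5).

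**Notation.** Vectors and matrices are written in lowercase and uppercase boldface. We write $\|\mathbf v\|$ for the Euclidean norm, $\|\mathbf v\|_{\mathbf A}^2:=\mathbf v^T\mathbf A\mathbf v$, and $\ln_+r:=\max\{\ln r,0\}$. The $i$th largest eigenvalue of $\mathbf A$ is $\lambda_i(\mathbf A)$, and it is zero for $i>p$. The Gaussian measure with mean $\mathbf c$ and covariance $\mathbf A$ is $\mathcal N(\mathbf c,\mathbf A)$. A minimizer of $F$ is denoted by $\mathbf x^*$, and $F^*:=F(\mathbf x^*)$. Constants in $O(\cdot)$ are absolute unless stated otherwise. Throughout, $\kappa\ge1$, and $\varepsilon\le1/2$ when it denotes a relative error.

## 2 Decentralized accelerated centroid algorithm

We use the following model of communication.

**Assumption 1.** The network is connected and synchronous. In one round, a link carries one vector of $\mathbb R^p$ and one scalar in each direction. A breadth first spanning tree, rooted at an arbitrary node, is available.

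An *evaluation* at $\mathbf x$ works as follows. The root sends $\mathbf x$ down the tree, and the pairs $(f_n(\mathbf x),\nabla f_n(\mathbf x))$ are summed on the way back. After at most $2D$ rounds the root knows $F(\mathbf x)$ and $\nabla F(\mathbf x)$. It remains to choose the points.

The basic unit of DAC is a *trial*. It receives a point $\mathbf y$ with error at most $\Delta$, and a ball with center $\mathbf c$ and radius $R$ that contains a solution. It tries to halve the error bound in $O(T)$ evaluations. The trial maintains three objects: the current point $\mathbf y$, a positive definite metric $\mathbf M$, and a polyhedron $\mathcal K$ in which it looks for the solution. Subsets of $\mathbb R^p$ are measured with a Gaussian measure $\nu$ centered at $\mathbf c$.

We call $\mathbf z$ a *central point* of $\mathcal K$ if every closed halfspace $\mathcal H$ whose boundary contains $\mathbf z$ satisfies

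$$\nu(\mathcal K\cap\mathcal H)\le\tfrac23\,\nu(\mathcal K).\tag{4}$$

For a log-concave probability density, every closed halfspace that contains the centroid has probability at least $1/e$ (Lovász and Vempala, 2007, Lemma 5.12). Since $1-1/e<2/3$, the centroid of $\nu$ restricted to $\mathcal K$ is a central point. Applying (4) to the opposite halfspace shows that $\nu(\mathcal K\cap\mathcal H)\ge\nu(\mathcal K)/3$, so the set $\mathcal K$ below always has positive measure.

---

**Algorithm 1.** Trial$(\mathbf y,\mathbf c,R,\Delta,T)$

Set $\sigma^2=R^2/T$, $\ \ell_T=\Delta T^2/(32R^2)$, $\ \nu=\mathcal N(\mathbf c,\sigma^2\mathbf I)$, $\ \mathbf M=\ell_T\mathbf I$ and $\mathcal K=\mathbb R^p$. Repeat:

1. Take a central point $\mathbf z$ of $\mathcal K$ and set $\mathbf x=(1-1/T)\,\mathbf y+(1/T)\,\mathbf z$.
2. Evaluate at $\mathbf x$. Set $\mathbf g=\nabla F(\mathbf x)$ and $\mathbf s=-\frac14\mathbf M^{-1}\mathbf g$.
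3. Evaluate at $\mathbf x+\mathbf s$. Set $\mathbf h=\nabla F(\mathbf x+\mathbf s)-\mathbf g$.
4. Perform the first of the following steps that applies.
   - *Metric step.* If $\mathbf h^T\mathbf s>2\|\mathbf s\|_{\mathbf M}^2$, set $\mathbf M\leftarrow\mathbf M+\mathbf h\mathbf h^T/\|\mathbf h\|^2_{\mathbf M^{-1}}$.
   - *Descent step.* If $F(\mathbf x+\mathbf s)\le F(\mathbf y)-\Delta/(4T)$, set $\mathbf y\leftarrow\mathbf x+\mathbf s$.
   - *Cut step.* Set $\mathcal K\leftarrow\mathcal K\cap\{\mathbf w:\mathbf g^T(\mathbf w-\mathbf z)\le0\}$.
5. After $2T$ descent steps or $3T$ cut steps, **succeed** and return $\mathbf y$. After $T+1$ metric steps, **fail**.

---

A *stage* runs trials with $T=1,2,4,\dots$ on the same input until one succeeds, and returns its output. DAC starts from $\mathbf y^0=\mathbf x^0$ and an error bound $\Delta_0$. It sets $\Delta_t=2^{-t}\Delta_0$ and computes

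$$\mathbf y^{t+1}=\text{Stage}(\mathbf y^t,\mathbf c^t,R_t,\Delta_t),\qquad
(\mathbf c^t,R_t)=\begin{cases}(\mathbf y^t,\sqrt{2\Delta_t/\mu})&\text{in the strongly convex case},\\ (\mathbf x^0,R)&\text{in the convex case}.\end{cases}\tag{5}$$

The root broadcasts each $\mathbf y^{t+1}$ to all nodes. DAC is given no smoothness constant and no information about the features.

The ingredients of a trial are classical. Step 1 is the coupling used by accelerated methods (Nesterov, 2004), and the interplay between decrease of the function and useful cuts goes back to Nemirovski (1982). The metric step is Shor's space dilation along a difference of gradients (Shor, 1985). We count these steps with a log-determinant potential, as in quasi-Newton analyses (Byrd and Nocedal, 1989), and the idea of correcting a curvature model only when a step disproves it appears in Karmarkar et al. (2025). The cut step is the center of gravity method (Levin, 1965; Newman, 1965) with a log-concave prior, as used for online learning by Gilad-Bachrach et al. (2004). What is new is the combination, and the proof that the costs of its parts add.

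**Remark 1.** Our theorems count rounds and gradient evaluations. Nodes other than the root only evaluate and add. The root stores $O(T)$ vectors, and applies $\mathbf M^{-1}$ in $O(pT)$ operations because $\mathbf M-\ell_T\mathbf I$ has rank at most $T$ during a trial. The measure $\nu$ restricted to $\mathcal K$ is an unrestricted Gaussian in the directions orthogonal to the cut normals. Finding a central point is therefore a problem in at most $3T$ dimensions, whatever $p$ and $Q$ are. The slack between $1-1/e$ and $2/3$ permits approximate centroids, which random walks produce with high probability in polynomial time (Bertsimas and Vempala, 2004; Lovász and Vempala, 2007).

### 2.1 Limits of chain instances and of preconditioning

This subsection is informal. The $\sqrt\kappa$ lower bounds use a chain of $K$ terms $\frac\lambda2(x_k-x_{k+1})^2$, held alternately by distant nodes, with $K\approx\sqrt{\lambda/\mu}$. The largest eigenvalue of the chain is of order $\lambda$, but its trace is of order $K\lambda$. In a linear model each term must be paid for with a share of the samples, so the trace is at most $L$. The two relations $\lambda\approx L/K$ and $K\approx\sqrt{\lambda/\mu}$ give $K\approx\kappa^{1/3}$. These instances therefore leave room for faster methods.

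A trace of at most $L$ also means that the curvature is at most $L/k$ outside some subspace of dimension $k$. For a quadratic we can precondition that subspace away, at a total cost of $k+\sqrt{\kappa/k}$. For a general loss this fails. The second derivative $\phi''_{n,i}$ may jump between 0 and 1, so a direction of large curvature at one point can be flat at the next. We could instead run a cutting plane method in the subspace and acceleration in its complement. Nesting the two costs about $k\sqrt{\kappa/k}$, which is worse than $\sqrt\kappa$.

DAC avoids nesting by using one set $\mathcal K$ for all directions. Every cut removes a third of the Gaussian measure of $\mathcal K$. Acceleration ensures that the cuts miss the solution by a margin in the metric $\mathbf M$. As a result $\mathcal K$ keeps a neighborhood of the solution that is thin only along the few directions added to $\mathbf M$. This neighborhood has too much measure for the cuts to go on for long.

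### 2.2 Stochastic version of DAC

An evaluation of $F$ touches all $Q$ samples. To avoid this, stochastic DAC (S-DAC) applies DAC to a small variance reduced model, built with the correction of Johnson and Zhang (2013). Let $\xi=(n,i)$ be drawn by choosing $n$ uniformly and then $i$ uniformly, so that $\mathbb E f_\xi=F$. An *epoch* starts at a point $\bar{\mathbf x}$ and computes $\nabla F(\bar{\mathbf x})$. It then draws $b=\lceil144\kappa\rceil$ independent indices $\mathcal I=(\xi_1,\dots,\xi_b)$ from a seed common to all nodes, and defines

$$\tilde f_\xi(\mathbf x):=f_\xi(\mathbf x)-\big(\nabla f_\xi(\bar{\mathbf x})-\nabla F(\bar{\mathbf x})\big)^T\mathbf x,\qquad F_{\mathcal I}:=\frac1b\sum_{j=1}^b\tilde f_{\xi_j}.\tag{6}$$

The samples stay at their nodes, and the root obtains the linear term of $F_{\mathcal I}$ from one evaluation at $\bar{\mathbf x}$. The epoch returns the result of $\lceil\log_2(32\kappa^2)\rceil$ stages of DAC on $F_{\mathcal I}$, started at $\bar{\mathbf x}$ with $\Delta_0=\|\nabla F(\bar{\mathbf x})\|^2/(2\mu)$. If $\nabla F(\bar{\mathbf x})=\mathbf 0$, it returns $\bar{\mathbf x}$.

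## 3 Convergence analysis

The analysis of DAC uses only the first of the following two assumptions. The second describes the application.

**Assumption 2.** The function $F$ is convex and differentiable, and there is a matrix $\boldsymbol\Sigma\succeq\mathbf 0$ such that, for all $\mathbf x$ and $\mathbf s$,

$$F(\mathbf x+\mathbf s)\le F(\mathbf x)+\nabla F(\mathbf x)^T\mathbf s+\tfrac12\|\mathbf s\|^2_{\boldsymbol\Sigma}.$$

**Assumption 3.** The instantaneous functions have the form (2) with $\mu\ge0$, and each $\phi_{n,i}$ is convex with a 1-Lipschitz derivative. The matrix

$$\mathbf C:=\frac1N\sum_{n=1}^N\frac1{q_n}\sum_{i=1}^{q_n}\mathbf a_{n,i}\mathbf a_{n,i}^T$$

satisfies $\operatorname{tr}\mathbf C\le L$.

Assumption 3 implies Assumption 2 with $\boldsymbol\Sigma=\mathbf C+\mu\mathbf I$. We measure the curvature above a level $\ell>0$ by the nonincreasing function

$$\mathcal E(\ell):=\sum_i\ln_+\frac{\lambda_i(\boldsymbol\Sigma)}\ell .$$

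Under Assumption 3, every $\ell>0$ with $\ell\ge\mu$ satisfies

$$\mathcal E(\ell)\le\sum_i\ln\Big(1+\frac{\lambda_i(\mathbf C)}\ell\Big)\le\frac L\ell.\tag{7}$$

### 3.1 Preliminaries

We study the steps of a trial one kind at a time. The first lemma shows that metric steps are few, even though the curvature that triggers them may differ from point to point.

**Lemma 2.** *Under Assumption 2, every metric step doubles $\det\mathbf M$, and a trial performs at most $4\mathcal E(\ell_T)$ metric steps.*

**Proof.** See Appendix A. ∎

The second lemma shows that, until the error has been halved, every cut keeps a comparison point $\mathbf x^\circ$ with a margin.

**Lemma 3.** *Let $F$ be convex and differentiable. If $F(\mathbf y)>F(\mathbf x^\circ)+\Delta/2$ at a cut step, then*

$$\mathbf g^T(\mathbf z-\mathbf x^\circ)>2\sigma\sqrt{\ell_T}\,\|\mathbf g\|_{\mathbf M^{-1}}.\tag{8}$$

*In particular, $\mathbf g\neq\mathbf 0$.*

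**Proof.** Write $G:=\|\mathbf g\|^2_{\mathbf M^{-1}}$, so that $\mathbf g^T\mathbf s=-G/4$ and $\|\mathbf s\|_{\mathbf M}^2=G/16$. The metric step did not apply, hence $\mathbf h^T\mathbf s\le G/8$. Convexity gives

$$F(\mathbf x+\mathbf s)\le F(\mathbf x)+(\mathbf g+\mathbf h)^T\mathbf s\le F(\mathbf x)-G/8 .$$

The descent step did not apply either, so

$$F(\mathbf x)-F(\mathbf y)>\frac G8-\frac\Delta{4T}.$$

By the definition of $\mathbf x$, we have $\mathbf z-\mathbf x^\circ=(T-1)(\mathbf x-\mathbf y)+(\mathbf x-\mathbf x^\circ)$. Applying convexity to both terms,

$$\mathbf g^T(\mathbf z-\mathbf x^\circ)\ge T\big[F(\mathbf x)-F(\mathbf y)\big]+F(\mathbf y)-F(\mathbf x^\circ)>\frac{TG}8+\frac\Delta4\ge\sqrt{\frac{T\Delta G}8}.$$

Since $\sigma^2\ell_T=T\Delta/32$, this is (8). ∎

The third lemma turns margins into measure. Its bound does not involve the dimension.

**Lemma 4.** *Let $\nu=\mathcal N(\mathbf c,\sigma^2\mathbf I)$ and $\mathbf M\succeq\ell\mathbf I\succ\mathbf 0$. For nonzero vectors $\mathbf g_1,\dots,\mathbf g_J$, define*

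$$\mathcal S:=\big\{\mathbf v:\ |\mathbf g_j^T\mathbf v|\le2\sigma\sqrt\ell\,\|\mathbf g_j\|_{\mathbf M^{-1}}\ \text{ for }j=1,\dots,J\big\}.$$

*Then, for every $\mathbf x^\circ$,*

$$\nu(\mathbf x^\circ+\mathcal S)\ge\exp\Big(-\frac{\|\mathbf x^\circ-\mathbf c\|^2}{2\sigma^2}\Big)\,\det(\mathbf M/\ell)^{-1/2}\,(0.95)^J.$$

**Proof.** See Appendix B. ∎

### 3.2 Convergence

The three lemmas combine into a guarantee for one stage. We take $F(\mathbf y)$ to be known from an earlier evaluation.

**Theorem 5.** *Let Assumption 2 hold. Suppose that the input of a stage satisfies $\|\mathbf x^\circ-\mathbf c\|\le R$ and $F(\mathbf y)\le F(\mathbf x^\circ)+\Delta$ for some point $\mathbf x^\circ$. Then the stage returns a point $\mathbf y^+$ with $F(\mathbf y^+)\le F(\mathbf x^\circ)+\Delta/2$. For every $\ell>0$, the number of evaluations it uses is at most*

$$48\Big(1+4\mathcal E(\ell)+6R\sqrt{\ell/\Delta}\Big).\tag{9}$$

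**Proof.** We first show that every successful trial halves the error bound. If it made $2T$ descent steps, it decreased $F(\mathbf y)$ by at least $\Delta/2$, and we are done.

Otherwise it made $3T$ cut steps and at most $T$ metric steps. Suppose that its output has $F(\mathbf y)>F(\mathbf x^\circ)+\Delta/2$. Since $F(\mathbf y)$ never increases, Lemma 3 applies to every cut. Let $\mathbf g_j$, $\mathbf z_j$ and $\mathbf M_j$ be the values at cut $j$, and let $\mathbf M$ and $\mathcal K$ be the final values. The metric only grows, so $\|\mathbf g_j\|_{\mathbf M^{-1}}\le\|\mathbf g_j\|_{\mathbf M_j^{-1}}$. Define $\mathcal S$ as in Lemma 4 with $\ell=\ell_T$. By (8), every $\mathbf v\in\mathcal S$ satisfies $\mathbf g_j^T(\mathbf x^\circ+\mathbf v-\mathbf z_j)<0$ for all $j$. Hence $\mathbf x^\circ+\mathcal S\subseteq\mathcal K$.

We have $R^2/\sigma^2=T$, and Lemma 2 gives $\det(\mathbf M/\ell_T)\le2^T$. Property (4) and Lemma 4 then yield

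$$(2/3)^{3T}\ge\nu(\mathcal K)\ge e^{-T/2}\,2^{-T/2}\,(0.95)^{3T}.$$

This says that $1.425^3\le\sqrt{2e}$, which is false because $1.425^3>2.8$ and $\sqrt{2e}<2.4$. So the output satisfies the claim.

We now count evaluations. Fix $\ell>0$ and put $T_0:=\lceil\max\{4\mathcal E(\ell),R\sqrt{32\ell/\Delta}\}\rceil$. For $T\ge T_0$ we have $\ell_T\ge\ell$. By Lemma 2, such a trial makes at most $4\mathcal E(\ell_T)\le4\mathcal E(\ell)\le T$ metric steps, so it does not fail. The values of $T$ used by the stage therefore sum to less than $4T_0$. A trial has at most $6T$ iterations, each with two evaluations. The total is at most $48T_0$, which is bounded by (9). ∎

The output of a successful trial is correct for every $\boldsymbol\Sigma$, and a failed trial is recognized as such. This is why the doubling of $T$ adapts to the unknown spectrum at a constant cost. Repeating stages gives the main result.

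**Theorem 6.** *Let Assumptions 1 and 2 hold.*

*(a) Suppose that $F$ is $\mu$-strongly convex and $F(\mathbf x^0)-F^*\le\Delta_0$. Then $F(\mathbf y^t)-F^*\le2^{-t}\Delta_0$ for all $t$, and each stage takes*

$$O\Big(D\inf_{\ell>0}\big\{1+\mathcal E(\ell)+\sqrt{\ell/\mu}\big\}\Big)\tag{10}$$

*rounds. Under Assumption 3, the error is at most $\varepsilon\Delta_0$ after*

$$O\big(D\,\kappa^{1/3}\log(1/\varepsilon)\big)\ \text{ rounds.}$$

*(b) Let $\|\mathbf x^\circ-\mathbf x^0\|\le R$ and $\Delta_0=R\|\nabla F(\mathbf x^0)\|>\varepsilon$. After $t_\varepsilon:=\lceil\log_2(\Delta_0/\varepsilon)\rceil$ stages we have $F(\mathbf y^{t_\varepsilon})\le F(\mathbf x^\circ)+\varepsilon$, and the total number of rounds is*

$$O\Big(D\inf_{\ell>0}\big\{(1+\mathcal E(\ell))\,t_\varepsilon+R\sqrt{\ell/\varepsilon}\big\}\Big).\tag{11}$$

*Under Assumption 3 with $\mu=0$, it is $O\big(D\,(t_\varepsilon+(LR^2/\varepsilon)^{1/3})\big)$. If, in addition, $\mathbf x^\circ$ is a minimizer, it is*

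$$O\big(D\,(LR^2/\varepsilon)^{1/3}\big).$$

**Proof.** (a) If $F(\mathbf y^t)-F^*\le\Delta_t$, strong convexity gives $\|\mathbf y^t-\mathbf x^*\|\le R_t$. Theorem 5 thus applies inductively with $\mathbf x^\circ=\mathbf x^*$ and $R_t^2/\Delta_t=2/\mu$. An evaluation takes at most $2D$ rounds, which proves (10). Under Assumption 3, take $\ell=\mu\kappa^{2/3}$. By (7), both $\mathcal E(\ell)$ and $\sqrt{\ell/\mu}$ are at most $\kappa^{1/3}$.

(b) Convexity gives $F(\mathbf x^0)\le F(\mathbf x^\circ)+\Delta_0$, so Theorem 5 again applies inductively. The values $\Delta_t$ for $t<t_\varepsilon$ decrease geometrically and exceed $\varepsilon$. Summing (9) gives (11). Under Assumption 3, take $\ell=L^{2/3}(\Delta_t/R^2)^{1/3}$ at stage $t$. By (7), this stage uses $O(1+(LR^2/\Delta_t)^{1/3})$ evaluations, and the second terms sum to $O((LR^2/\varepsilon)^{1/3})$. If $\mathbf x^\circ$ is a minimizer, then $\Delta_0\le LR^2$, so $t_\varepsilon=O((LR^2/\varepsilon)^{1/3})$. ∎

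In part (a), one may always take $\Delta_0=\|\nabla F(\mathbf x^0)\|^2/(2\mu)$. For nonnegative losses one may take $\Delta_0=F(\mathbf x^0)$. The next theorem shows that the saving in rounds is compatible with a small number of passes over the data.

**Theorem 7.** *Let Assumptions 1 and 3 hold with $\mu>0$ and $\|\mathbf a_{n,i}\|^2\le L$ for all $n,i$. Every epoch of S-DAC halves $F-F^*$ in expectation. Consequently, the expected error falls by a factor $\varepsilon$ after*

$$O\big(D\kappa^{1/3}\log(2\kappa)\log(1/\varepsilon)\big)\ \text{ rounds and }\ O\big((Q+\kappa^{4/3}\log(2\kappa))\log(1/\varepsilon)\big)$$

*evaluations of instantaneous functions and their gradients, counted over the whole network.*

**Proof.** See Appendix C. ∎

When $Q\ge\kappa^{4/3}\log(2\kappa)$, the second bound is $O(Q\log(1/\varepsilon))$. This matches the computation of accelerated variance reduced methods, while using polynomially fewer rounds. The regime includes the common choice $\mu\approx L/\sqrt Q$.

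### 3.3 Convergence constant

The bound $\kappa^{1/3}$ uses only the trace of $\mathbf C$. The same algorithm is faster when the spectrum is more favorable.

**Corollary 8.** *Let Assumptions 1 and 3 hold with $\mu>0$.*

*(a) For every integer $k\ge0$, the number of rounds per stage is*

$$O\Big(D\Big[1+k\ln\big(1+\lambda_1(\mathbf C)/\mu\big)+\sqrt{\lambda_{k+1}(\mathbf C)/\mu}\Big]\Big).$$

*(b) If $\lambda_i(\mathbf C)\le\Lambda i^{-\beta}$ for all $i$, with $\Lambda\ge\mu$ and $\beta>0$, it is $O\big((1+\beta)\,D\,(\Lambda/\mu)^{1/(2+\beta)}\big)$.*

**Proof.** For (a), take $\ell=\mu+\lambda_{k+1}(\mathbf C)$ in (10). For (b), let $k=(\Lambda/\mu)^{1/(2+\beta)}$ and $\ell=\mu+\Lambda k^{-\beta}$. Then $\mathcal E(\ell)\le\sum_{i\le k}\beta\ln(k/i)\le\beta k$ and $\sqrt{\ell/\mu}\le1+k$. ∎

Part (a) has the form of the conjugate gradient bound for $k$ outliers, now for functions that need not be twice differentiable. The choice $k=0$ recovers the accelerated rate. The choice $k=p$ gives a rate linear in the dimension and logarithmic in $\kappa$, as for cutting planes.

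The improvement extends to nonsmooth losses such as the hinge loss. For general $\sqrt L$-Lipschitz local functions, the worst case number of rounds is of order $D\sqrt LR/\varepsilon$ (Scaman et al., 2019).

**Corollary 9.** *Let Assumption 1 hold. Let (2) hold with $\mu=0$, $\operatorname{tr}\mathbf C\le L$, and convex 1-Lipschitz losses whose scalar proximal maps the nodes can compute. If $\|\mathbf x^*-\mathbf x^0\|\le R$ and $\varepsilon\le\sqrt LR$, a point with error at most $\varepsilon$ can be found in $O\big(D(\sqrt LR/\varepsilon)^{2/3}\big)$ rounds.*

**Proof.** Replace each loss by its Moreau envelope with parameter $\varepsilon$. The envelope is 1-Lipschitz, has a $(1/\varepsilon)$-Lipschitz derivative, and lies between $\phi_{n,i}-\varepsilon/2$ and $\phi_{n,i}$. After rescaling the features, Assumption 3 holds with $L/\varepsilon$ in place of $L$, and $\Delta_0\le\sqrt LR$. Apply Theorem 6(b) with $\mathbf x^\circ=\mathbf x^*$ and accuracy $\varepsilon/2$. ∎

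## 4 Lower bounds

We now show that the exponent $1/3$ cannot be lowered by any first order method. The model is generous. Nodes share random bits, perform arbitrary computations, and send messages of any length. They learn about the data only by querying the values and gradients of their own instantaneous functions. Each node makes at most $H$ queries before the first round, between consecutive rounds, and after the last round. All queries, and the output $\hat{\mathbf x}$ of a designated node, have norm at most $\rho$. The numbers $H$ and $\rho$ are arbitrary, but they are fixed before the dimension.

**Theorem 10.** *Let $\mathcal A$ and $\mathcal B$ be nonempty sets of nodes at distance $d\ge1$. The following statements hold for every algorithm in this model, once $p$ is large enough in terms of $H$, $\rho$, $N$ and the parameters in the statement.*

*(a) Suppose that $\mathbb E F(\hat{\mathbf x})-F^*\le\varepsilon$ on all instances that satisfy Assumption 3 with $\mu=0$ and have a minimizer of norm at most $R$. Then the number of rounds is at least*

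$$d\Big[\Big(\frac{LR^2}{32\varepsilon}\Big)^{1/3}-2\Big].$$

*(b) Let $\mu>0$ and $\varepsilon\le1/32$. Suppose that $\mathbb E F(\hat{\mathbf x})-F^*\le\varepsilon\,(F(\mathbf 0)-F^*)$ on all instances that satisfy Assumption 3. Then the number of rounds is at least*

$$d\,\Big\lfloor\Big(\frac\kappa{16}\ln^2\frac1{16\varepsilon}\Big)^{1/3}\Big\rfloor.$$

*(c) Let $\bar\lambda_1\ge\bar\lambda_2\ge\dots\ge0$. Let $K_\varepsilon$ be the largest $K\ge1$ with $\bar\lambda_KR^2>64\varepsilon K^2$, or zero if there is none. Suppose that the guarantee in (a) holds with the trace condition replaced by $\lambda_i(\mathbf C)\le\bar\lambda_i$ for all $i$. Then the number of rounds is at least $d(K_\varepsilon-1)$.*

*The hard instances in (a) and (b) satisfy $\|\mathbf a_{n,i}\|^2\le2LN/\min\{|\mathcal A|,|\mathcal B|\}$.*

**Proof.** See Appendix D. ∎

Take for $\mathcal A$ and $\mathcal B$ two nodes at distance $D$. On every connected graph, Theorems 6 and 10 then show that the round complexity of convex linear models is $\Theta(D(LR^2/\varepsilon)^{1/3})$, once $LR^2/\varepsilon$ exceeds an absolute constant. In the strongly convex case the bounds differ by a factor of order $\log^{1/3}(1/\varepsilon)$. On paths, cycles and grids of fixed dimension, $\mathcal A$ and $\mathcal B$ can each contain a constant fraction of the nodes while $d=\Omega(D)$. There the same conclusions hold when every feature, and not only the average, obeys the bound $L$.

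Part (c) shows that the dependence on the whole spectrum is right up to logarithms. Indeed, the level $\ell=64\varepsilon(K_\varepsilon+1)^2/R^2$ is at least $\bar\lambda_{K_\varepsilon+1}$, so $\mathcal E(\ell)\le K_\varepsilon\ln_+(\bar\lambda_1R^2/\varepsilon)$. Hence (11) is $O\big(D(K_\varepsilon+1)\log^2(2+\bar\lambda_1R^2/\varepsilon)\big)$.

Like the $\sqrt\kappa$ lower bounds, Theorem 10 restricts the algorithms it covers. It does not apply to protocols that read the features directly and transmit them or sketches of them.

## 5 Conclusions

The $\sqrt\kappa$ barrier of decentralized optimization does not apply to linear models. DAC trains them in $O(D\kappa^{1/3}\log(1/\varepsilon))$ rounds for any smooth convex loss and any placement of the data, and no first order method has a smaller exponent on any graph. Without strong convexity, the upper and lower bounds agree up to a constant. The underlying result, Theorem 5, is independent of networks. It shows that under a fixed bound on the curvature, general convex functions benefit from outlying eigenvalues as quadratics do, up to logarithms.

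Three questions remain open. The first is the factor $\log^{1/3}(1/\varepsilon)$ between the strongly convex bounds. The second is whether $\kappa^{1/3}$ rounds can be combined with the $O((Q+\sqrt{Q\kappa})\log(1/\varepsilon))$ gradient evaluations of accelerated variance reduction when $Q<\kappa^{4/3}$. The third is whether the central point can be replaced by an update as cheap as a quasi-Newton step. The present guarantees are theoretical, and we have not tested the method numerically.

## Appendix A. Proof of Lemma 2

Let $\boldsymbol\Sigma'$ be the positive semidefinite part of $\boldsymbol\Sigma-\ell_T\mathbf I$. Define

$$\Phi(\mathbf M):=\ln\det(\mathbf M+\boldsymbol\Sigma')-\ln\det\mathbf M .$$

Then $\Phi\ge0$ and $\Phi(\ell_T\mathbf I)=\mathcal E(\ell_T)$.

Consider a metric step, and put $\mathbf A:=\mathbf M+\boldsymbol\Sigma'$. Since $\mathbf M\succeq\ell_T\mathbf I$, we have $\mathbf A\succ\mathbf 0$ and $\mathbf A\succeq\boldsymbol\Sigma$. By Assumption 2, the function $\mathbf u\mapsto F(\mathbf A^{-1/2}\mathbf u)$ is convex and 1-smooth. Its gradient is therefore cocoercive (Nesterov, 2004, Theorem 2.1.5), which in the original variables reads

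$$\|\mathbf h\|^2_{\mathbf A^{-1}}\le\mathbf h^T\mathbf s.\tag{12}$$

The condition for a metric step gives $\mathbf h^T\mathbf s>0$. Together with the Cauchy–Schwarz inequality, it also gives

$$(\mathbf h^T\mathbf s)^2\le\|\mathbf h\|^2_{\mathbf M^{-1}}\|\mathbf s\|_{\mathbf M}^2<\tfrac12\|\mathbf h\|^2_{\mathbf M^{-1}}\,\mathbf h^T\mathbf s.$$

Dividing by $\mathbf h^T\mathbf s$ and using (12), we get $\|\mathbf h\|^2_{\mathbf A^{-1}}<\frac12\|\mathbf h\|^2_{\mathbf M^{-1}}$.

Let $\mathbf M^+$ be the updated metric. The matrix determinant lemma gives

$$\det\mathbf M^+=2\det\mathbf M,\qquad \det(\mathbf M^++\boldsymbol\Sigma')=\Big(1+\frac{\|\mathbf h\|^2_{\mathbf A^{-1}}}{\|\mathbf h\|^2_{\mathbf M^{-1}}}\Big)\det\mathbf A<\frac32\det\mathbf A .$$

Each metric step thus decreases $\Phi$ by more than $\ln(4/3)>1/4$. The other steps do not change $\Phi$, and the claim follows. ∎

## Appendix B. Proof of Lemma 4

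Let $\nu_0:=\mathcal N(\mathbf 0,\sigma^2\mathbf I)$ and $\mathbf u:=\mathbf x^\circ-\mathbf c$. Since $\mathcal S=-\mathcal S$,

$$\nu(\mathbf x^\circ+\mathcal S)=e^{-\|\mathbf u\|^2/(2\sigma^2)}\int_{\mathcal S}\cosh(\mathbf u^T\mathbf v/\sigma^2)\,d\nu_0(\mathbf v)\ge e^{-\|\mathbf u\|^2/(2\sigma^2)}\,\nu_0(\mathcal S).$$

Next let $\nu_1:=\mathcal N(\mathbf 0,\sigma^2\ell\,\mathbf M^{-1})$. Because $\|\mathbf v\|^2\le\|\mathbf v\|^2_{\mathbf M}/\ell$, the density of $\nu_0$ is everywhere at least $\det(\mathbf M/\ell)^{-1/2}$ times that of $\nu_1$. Hence

$$\nu_0(\mathcal S)\ge\det(\mathbf M/\ell)^{-1/2}\,\nu_1(\mathcal S).$$

Finally, we use the inequality of Šidák (1967): for jointly Gaussian centered variables $X_1,\dots,X_J$ and positive numbers $r_j$,

$$\mathbb P(|X_j|\le r_j\text{ for all }j)\ge\prod_j\mathbb P(|X_j|\le r_j).$$

Under $\nu_1$, the variable $\mathbf g_j^T\mathbf v$ has standard deviation $\sigma\sqrt\ell\,\|\mathbf g_j\|_{\mathbf M^{-1}}$. Each constraint defining $\mathcal S$ allows two standard deviations, so it holds with probability more than $0.95$. Therefore $\nu_1(\mathcal S)\ge0.95^J$. Combining the three bounds proves the lemma. ∎

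## Appendix C. Proof of Theorem 7

Fix the starting point $\bar{\mathbf x}$ of an epoch. Write $e(\mathbf x):=F(\mathbf x)-F^*$ and $L':=L+\mu\le2\kappa\mu$. Each $\tilde f_\xi$ is $L'$-smooth and $\mu$-strongly convex, and $\mathbb E\tilde f_\xi=F$.

**Second moment.** Smoothness and convexity of $f_\xi$ give $\mathbb E\|\nabla f_\xi(\mathbf x)-\nabla f_\xi(\mathbf x^*)\|^2\le2L'e(\mathbf x)$ for every $\mathbf x$. Write

$$\nabla\tilde f_\xi(\mathbf x)=\big[\nabla f_\xi(\mathbf x)-\nabla f_\xi(\mathbf x^*)\big]-\big[\nabla f_\xi(\bar{\mathbf x})-\nabla f_\xi(\mathbf x^*)-\nabla F(\bar{\mathbf x})\big].$$

The second bracket is the centered version of $\nabla f_\xi(\bar{\mathbf x})-\nabla f_\xi(\mathbf x^*)$. Therefore

$$\mathbb E\|\nabla\tilde f_\xi(\mathbf x)\|^2\le4L'\big(e(\mathbf x)+e(\bar{\mathbf x})\big).\tag{13}$$

**The exact minimizer of the model.** We use the stability argument of Bousquet and Elisseeff (2002). Let $\mathcal I'$ be obtained from $\mathcal I$ by replacing $\xi_1$ with an independent copy $\xi'$. Let $\mathbf u$ and $\mathbf u'$ minimize $F_{\mathcal I}$ and $F_{\mathcal I'}$. Adding the strong convexity inequalities at these two minimizers, and then using convexity, we obtain

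$$\begin{aligned}\mu\|\mathbf u'-\mathbf u\|^2&\le\frac1b\Big[\tilde f_{\xi_1}(\mathbf u')-\tilde f_{\xi_1}(\mathbf u)+\tilde f_{\xi'}(\mathbf u)-\tilde f_{\xi'}(\mathbf u')\Big]\\&\le\frac1b\Big(\|\nabla\tilde f_{\xi_1}(\mathbf u')\|+\|\nabla\tilde f_{\xi'}(\mathbf u)\|\Big)\|\mathbf u'-\mathbf u\|.\end{aligned}\tag{14}$$

The index $\xi_1$ is independent of $\mathbf u'$, and $\xi'$ is independent of $\mathbf u$. By (13), both gradients in (14) have second moment at most $V:=4L'(\mathbb E e(\mathbf u)+e(\bar{\mathbf x}))$.

By the same independence, $\mathbb E F(\mathbf u)=\mathbb E\tilde f_{\xi_1}(\mathbf u')$. By symmetry of the indices, $\mathbb E\tilde f_{\xi_1}(\mathbf u)=\mathbb E F_{\mathcal I}(\mathbf u)\le\mathbb E F_{\mathcal I}(\mathbf x^*)=F^*$. Convexity and (14) now give

$$\mathbb E e(\mathbf u)\le\mathbb E\big[\|\nabla\tilde f_{\xi_1}(\mathbf u')\|\,\|\mathbf u'-\mathbf u\|\big]\le\frac{2V}{\mu b}\le\frac19\big(\mathbb E e(\mathbf u)+e(\bar{\mathbf x})\big),$$

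where the last step uses $b\ge72L'/\mu$. Thus $\mathbb E e(\mathbf u)\le e(\bar{\mathbf x})/8$.

**The computed point.** Since $\nabla F_{\mathcal I}(\bar{\mathbf x})=\nabla F(\bar{\mathbf x})$, the number $\Delta_0$ bounds the initial error of $F_{\mathcal I}$. It also satisfies $\Delta_0\le2\kappa\,e(\bar{\mathbf x})$. By Theorem 6(a), the output $\hat{\mathbf x}$ has $F_{\mathcal I}(\hat{\mathbf x})-F_{\mathcal I}(\mathbf u)\le\Delta_0/(32\kappa^2)$. Strong convexity then gives

$$L'\|\hat{\mathbf x}-\mathbf u\|^2\le\frac{4\kappa\Delta_0}{32\kappa^2}\le\frac{e(\bar{\mathbf x})}4.$$

By smoothness, Young's inequality and $\|\nabla F(\mathbf u)\|^2\le2L'e(\mathbf u)$,

$$e(\hat{\mathbf x})\le e(\mathbf u)+\frac{\|\nabla F(\mathbf u)\|^2}{2L'}+L'\|\hat{\mathbf x}-\mathbf u\|^2\le2e(\mathbf u)+\frac{e(\bar{\mathbf x})}4 .$$

Taking expectations, $\mathbb E e(\hat{\mathbf x})\le e(\bar{\mathbf x})/2$.

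**Cost.** The model $F_{\mathcal I}$ satisfies Assumption 2 with the matrix $\mu\mathbf I+\frac1b\sum_j\mathbf a_{\xi_j}\mathbf a_{\xi_j}^T$, whose second term has trace at most $L$. So (7) holds, and each of the $O(\log(2\kappa))$ stages uses $O(\kappa^{1/3})$ evaluations. Each evaluation takes $O(D)$ rounds and touches $b=O(\kappa)$ samples. Computing $\nabla F(\bar{\mathbf x})$ adds $O(D)$ rounds and $Q$ instantaneous gradients. Running $\lceil\log_2(1/\varepsilon)\rceil$ epochs completes the proof. ∎

## Appendix D. Proof of Theorem 10

We use the alternating chain of Arjevani and Shamir (2015) and Scaman et al. (2017), and hide its links with the flat regions and random rotation of Woodworth and Srebro (2016). The change is that every link is a sample and is charged to the trace.

**The instances.** Let $\mathbf u_1,\dots,\mathbf u_K$ be a uniformly random orthonormal family in $\mathbb R^p$, with $K\ge2$, and write $x_k:=\mathbf u_k^T\mathbf x$. Put

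$$\mathbf v_0:=\mathbf u_1,\qquad\mathbf v_k:=\mathbf u_k-\mathbf u_{k+1}\quad(1\le k<K),\qquad\mathbf v_K:=\mathbf u_K.$$

For $\delta>0$, let $\psi(r):=\frac12\max\{|r|-\delta,0\}^2$. The objective is

$$F(\mathbf x)=\frac\mu2\|\mathbf x\|^2+\sum_{k=0}^K\chi_k(\mathbf v_k^T\mathbf x).$$

Here $\chi_k=\lambda\psi$ for $1\le k<K$. The function $\chi_K$ is a multiple of $\psi$ with coefficient in $[0,\lambda]$, and $\chi_0$ is convex with a $\lambda$-Lipschitz derivative. We call the $k$th term *link* $k$. Its *side* $\mathcal V_k$ is $\mathcal A$ for even $k$ and $\mathcal B$ for odd $k$.

Every node has $q=K+1$ instantaneous functions, indexed by $k$. Put $m_k:=Nq/|\mathcal V_k|$. At a node of $\mathcal V_k$, function $k$ has feature $\sqrt{m_k\lambda}\,\mathbf v_k$ and loss $r\mapsto m_k\chi_k(r/\sqrt{m_k\lambda})$. All other features and losses are zero. These losses have 1-Lipschitz derivatives, and the average in (1) equals $F$.

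Moreover, $\mathbf C=\lambda\sum_k\mathbf v_k\mathbf v_k^T$. This matrix has rank $K$, trace $2K\lambda$ and norm at most $4\lambda$. If $2K\lambda\le L$, every feature has squared norm at most $2m_k\lambda\le2LN/|\mathcal V_k|$.

**What the output can know.** We claim the following for $1\le J<K$ and $p$ large enough. If the algorithm uses fewer than $Jd$ rounds, then with probability at least $1/2$,

$$|\hat x_k|\le\delta\quad\text{for all }k>J.\tag{15}$$

Measure time by the number of completed rounds. Consider a truncated execution, in which a query to link $k$ at a time before $kd$ is answered as if $\chi_k$ were zero. If the algorithm is undefined on some of the resulting histories, extend it arbitrarily within the model.

In this execution, $\mathbf u_k$ enters only through links $k-1$ and $k$. Through link $k-1$ it enters on the side $\mathcal V_{k-1}$, no earlier than time $(k-1)d$, and it needs $d$ more rounds to influence $\mathcal V_k$. Through link $k$ it enters no earlier than time $kd$. The vectors $\mathbf u_j$ with $j>k$ do not enter anywhere before time $kd$. Hence every query made by a node of $\mathcal V_k$ before time $kd$ is a function of the random bits and of $\mathbf u_1,\dots,\mathbf u_{k-1}$. Likewise, the output is a function of the random bits and of $\mathbf u_1,\dots,\mathbf u_J$.

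Conditionally on an initial segment of the family, each later $\mathbf u_j$ is uniform on the unit sphere of a subspace of dimension at least $p-K$. For a point $\mathbf x$ determined by that segment and the random bits, with $\|\mathbf x\|\le\rho$, Markov's inequality gives

$$\mathbb P\big(|\mathbf u_j^T\mathbf x|>\delta/2\big)\le\frac{4\rho^2}{\delta^2(p-K)}.$$

There are at most $NHKd$ query slots, and we assign the point $\mathbf 0$ to unused ones. Take a union bound over these slots, the output, the links and the vectors $\mathbf u_j$. For large $p$, with probability at least $1/2$, the truncated output satisfies (15) and every query to a link $k\ge1$ before time $kd$ satisfies $|\mathbf v_k^T\mathbf x|\le\delta$.

At such a query, link $k$ has zero value and zero gradient, so the truncated answer is the true one. By induction over the queries, the true and truncated executions coincide on this event. This proves (15).

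**Parts (a) and (c).** Let $\mu=0$, $\chi_K=0$, $\omega:=R/\sqrt K$ and $\chi_0(r)=\frac\lambda2(r-\omega)^2$. Take $\delta=\omega/(2K)$ and $J=K-1$. The point $\omega\sum_k\mathbf u_k$ has norm $R$ and attains $F^*=0$. If $|\hat x_K|\le\delta$, then

$$|\hat x_1-\omega|+\sum_{k=1}^{K-1}\max\{|\hat x_k-\hat x_{k+1}|-\delta,0\}\ge\omega-K\delta=\frac\omega2 .$$

The Cauchy–Schwarz inequality gives $F(\hat{\mathbf x})\ge\lambda\omega^2/(8K)$. With fewer than $(K-1)d$ rounds, the error averaged over the rotation and the random bits is therefore at least $\lambda R^2/(16K^2)$. Some fixed rotation gives at least this expected error.

For (a), take $\lambda=L/(2K)$ and let $K$ be the largest integer smaller than $(LR^2/(32\varepsilon))^{1/3}$. For (c), take $K=K_\varepsilon$ and $\lambda=\bar\lambda_K/4$. In both cases the instance is admissible and the expected error exceeds $\varepsilon$. If $K<2$, there is nothing to prove.

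**Part (b).** Let $J$ be the integer part in the statement, and assume $J\ge1$. Set

$$K=2J,\qquad\zeta=(16\varepsilon)^{1/(2J)},\qquad\lambda=\frac{\mu\zeta}{(1-\zeta)^2},\qquad\omega=\frac\mu{1-\zeta}.$$

Take $\chi_0(r)=-\omega r$ and $\chi_K=\lambda(1-\zeta)\psi$. Since $(1-\zeta)^2/\zeta=4\sinh^2(\frac12\ln\zeta)\ge\ln^2\zeta$, we have

$$2K\lambda\le\frac{16\mu J^3}{\ln^2(1/(16\varepsilon))}\le L .$$

Let $F_0$ be the quadratic obtained by setting $\delta=0$. Using $\lambda(1-\zeta)^2=\mu\zeta$, direct substitution shows that $\nabla F_0$ vanishes at $\sum_k\zeta^{k-1}\mathbf u_k$. Hence $F_0(\mathbf 0)-F_0^*=\omega/2$. Every point with $x_k=0$ for all $k>J$ satisfies

$$F_0(\mathbf x)-F_0^*\ge\frac\mu2\sum_{k=J+1}^{2J}\zeta^{2(k-1)}=\frac\omega2\cdot\frac{\zeta^{2J}(1-\zeta^{2J})}{1+\zeta}\ge4\varepsilon\cdot\frac\omega2,\tag{16}$$

because $\zeta^{2J}=16\varepsilon\le1/2$.

It remains to pass from $F_0$ to $F$. From $0\le r^2/2-\psi(r)\le\delta|r|$ we get

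$$0\le F_0(\mathbf x)-F(\mathbf x)\le\sqrt2\,K\lambda\delta\|\mathbf x\|.$$

As $\delta\to0$, we thus have $F\to F_0$ uniformly on the ball of radius $\rho$. Since $F_0$ is strongly convex, we also have $F^*\to F_0^*$. Both limits are uniform in $p$ and in the rotation. Replacing $x_k=0$ by $|x_k|\le\delta$ changes the lower bound in (16) by an amount that also tends to zero.

Fix $\delta$ so small that (15) implies $F(\hat{\mathbf x})-F^*\ge3\varepsilon(F(\mathbf 0)-F^*)$, and then take $p$ large. With fewer than $Jd$ rounds, some rotation gives an expected error of at least $\frac32\varepsilon(F(\mathbf 0)-F^*)$. This contradicts the assumed guarantee. ∎
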